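\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\capN}{\operatorname{Cap}_N}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}

\title{A Short Proof of the Second Order Asymptotics for the Hard Wall Probability of the 2D Harmonic Crystal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fels, Louidor and Wu determined the order of the second term in the logarithm of the probability that the planar discrete Gaussian free field is positive in the bulk. We give a short proof of their theorem, with explicit constants and for a wider range of deviations. The only fact about extremes that we use is tightness of the centered maximum in a box. The upper bound is a tail estimate for a single Gaussian variable. The lower bound follows from the Gaussian correlation inequality and a deterministic shift. The double exponential tail bound on which the original proof rests is not needed, and is recovered as a corollary.
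\end{abstract}

\section{Introduction}

\subsection{Setup and Results}

Fix non-empty, bounded, simply connected open sets $V,W\subset\bbR^2$ with $\overline V\subset W$, and assume that $\partial V$ is a $C^2$ curve. Put $V_N:=NV\cap\bbZ^2$ and $W_N:=NW\cap\bbZ^2$. The discrete Gaussian free field (DGFF) $h$ on $W_N$ vanishes off $W_N$ and has density proportional to
\[
\exp\big(-\tfrac12\langle h,Lh\rangle\big),\qquad Lh(x):=\tfrac14\sum_{y\sim x}\big(h(x)-h(y)\big).
\]
Fix a sequence $m_N$ such that
\begin{equation}\label{e:m}
m_N=2\sqrt g\,\big(\log N-\tfrac38\log\log N\big)+O(1),\qquad g:=2/\pi .
\end{equation}
By \cite{BZ} and monotonicity in the domain, one may take $m_N=\bbE\max_{W_N}h$, as is done in \cite{FLW}. The events of interest are
\[
\Omega_{V_N}(u):=\Big\{\min_{V_N}h\ge -m_N+u\Big\},\qquad \Omega^+_{V_N}:=\Omega_{V_N}(m_N),
\]
the second being the hard wall event. Let $\psi_N$ be the function which equals $1$ on $V_N$, vanishes off $W_N$ and is harmonic on $W_N\setminus V_N$. The relative capacity of $V_N$ is
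\[
\capN:=\operatorname{Cap}^{W_N}(V_N)=\tfrac12\langle\psi_N,L\psi_N\rangle .
\]

\begin{theorem}\label{t:main}
There is $u_0=u_0(V,W)$ such that for all $N\ge1$ and $u_0\le u\le N^{1/8}$,
\[
-\log\bbP\big(\Omega_{V_N}(u)\big)=\capN\,(u-\theta_u\log u)^2
\quad\text{with}\quad \theta_u\in\big[\tfrac12\sqrt g,\;9\sqrt g\,\big].
\]
\end{theorem}

This contains the main theorem of Fels, Louidor and Wu \cite[Theorem 1.2]{FLW}, where $\theta_u$ lies between two absolute positive constants and $u_0\le u\le e^{\sqrt{\log N}}$. Indeed, we may take $u_0\ge e^8$, and then $e^{\sqrt{\log N}}\le N^{1/8}$ whenever their range is non-empty. Setting $u=m_N$ and expanding the square gives the hard wall probability.

\begin{corollary}
For all large $N$ there is $\theta_N\in[4g,40g]$ such that
\[
-\log\bbP(\Omega^+_{V_N})=\capN\,\big(4g(\log N)^2-\theta_N\log N\log\log N\big).
\]
\end{corollary}

In \cite{FLW} the theorem is deduced from a double exponential tail bound for a conditioned field, \cite[Theorem 1.4]{FLW}. Here that bound is a by-product.

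\begin{corollary}\label{c:cond}
There are $v_0,C<\infty$, depending on $V$ and $W$, such that for $v_0\le v\le\frac12\sqrt g\log N$,
\[
\exp\big(-Ce^{\sqrt{2\pi}\,v}\big)\le
\bbP\big(\Omega_{V_N}(v)\,\big|\,\langle h,L\psi_N\rangle=0\big)
\le\exp\big(-e^{\sqrt{2\pi}\,v/20}\big).
\]
\end{corollary}

\subsection{Top-level proof}

We bound $\bbP(\Omega_{V_N}(u))$ directly from each side. In both propositions $u_0\le u\le N^{1/8}$, and $u_0$ and $C$ depend on $V$ and $W$.

\begin{proposition}[Upper bound]\label{p:up}
\[
\bbP\big(\Omega_{V_N}(u)\big)\le\exp\big(-\capN\,(u-8\sqrt g\log u)^2+Cu\big).
\]
\end{proposition}

\begin{proposition}[Lower bound]\label{p:low}
\[
\bbP\big(\Omega_{V_N}(u)\big)\ge\exp\big(-\capN\,(u-\sqrt g\log u)^2-Cu\sqrt{\log u}\,\big).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:main}]
The capacity is bounded away from zero by Lemma \ref{l:eq} below. So changing $\theta$ by a fixed amount changes $\capN(u-\theta\log u)^2$ by order $u\log u$, which dominates both error terms. After increasing $u_0$ we get
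\[
\capN\,(u-9\sqrt g\log u)^2\le-\log\bbP\big(\Omega_{V_N}(u)\big)\le\capN\,\big(u-\tfrac12\sqrt g\log u\big)^2 ,
\]
and the intermediate value theorem provides $\theta_u$.
\end{proof}

\subsection{Discussion}

The leading order of the hard wall probability in the plane is due to Bolthausen, Deuschel and Giacomin \cite{BDG}, and the order of the correction to \cite{FLW}. Very recently Fels, Louidor and Ma \cite[Theorem 1.3]{FLM} proved a sharper estimate in a smaller range. When both domains have $C^{1,1}$ boundaries and $1\le u\le m_N$, they show that
\[
-\log\bbP\big(\Omega_{V_N}(u)\big)=\operatorname{Cap}^W(V)\,(u-2\sqrt g\log u)^2+O(u),
\]
with the continuum capacity. We do not recover this refinement.

Both \cite{FLW} and \cite{FLM} first remove the component of $h$ along $\psi_N$ and then prove double exponential tail bounds for the remaining field. This calls for control of that field close to $\partial V_N$, and both use chaining. The proof in \cite{FLW} also needs an adaptation of Ding's decorrelation argument \cite{Ding}, the tail estimate of \cite{DZ}, and a small ball estimate under a further conditioning. Two observations let us skip all of this.

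For the upper bound we condition on the \emph{local} fields in many small boxes. Their deep minima then form a fixed, dense set of points, and on $\Omega_{V_N}(u)$ the binding field must be high at each of them. We move the equilibrium measure of $V_N$ onto these points and integrate the binding field against it. The result is one Gaussian variable, whose variance is at most $2\capN+O(1/u)$ \emph{wherever the points happen to lie}. Hence no control on the oscillation of the binding field is needed.

For the lower bound we constrain $|h|$ in place of $h$. A symmetric event can be shifted by $w\psi_N$ at a cost of at most $\capN w^2$. Moreover, Royen's correlation inequality \cite{Royen}, the one substantial tool we use that \cite{FLW} does not, lets us treat the boxes one at a time.

The individual devices have earlier sources. Bounding hard wall probabilities by a weighted average on one side and a shift on the other goes back to \cite{BDZ,BDG}. The equilibrium weights also appear in \cite{FLW}. Evaluating the binding field at the extremal points of independent boxes is taken from \cite{Ding}. The shift inequality for symmetric sets is classical and usually attributed to Borell. For stationary Gaussian fields, persistence has been bounded from below by combining a shift with correlation inequalities in \cite{FFN,FFM}, and the upper bound in \cite{FFM} also works with the minima of mesoscopic regions.

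\subsection*{Organization of the paper}

Section \ref{s:pre} lists the quoted results and two elementary random walk lemmas. Propositions \ref{p:up} and \ref{p:low} are proved in Sections \ref{s:up} and \ref{s:low}. Section \ref{s:cond}, which is not needed for Theorem \ref{t:main}, derives Corollary \ref{c:cond}. The two lemmas are proved in Section \ref{s:aux}.

\section{Preliminaries}\label{s:pre}

\subsection{Notation}

Constants $c,C\in(0,\infty)$ may change from line to line. They depend only on $V$, $W$ and the bounded term in \eqref{e:m}. Throughout, $u_0$, and therefore $N$, is large. For $z\in\bbZ^2$ let
\[
Q_r(z):=\{y\in\bbZ^2:\|y-z\|_\infty\le r\},\qquad \cC_r(z):=\{y\in\bbZ^2:|y-z|<r\}.
\]
For finite $D\subset\bbZ^2$, we write $h^D$ for the DGFF on $D$. Its covariance $G_D\ge0$ is the Green function of simple random walk $S$ killed at its exit time $\tau_D$ from $D$. We abbreviate $G:=G_{W_N}$. By \eqref{e:m},
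\begin{equation}\label{e:mdiff}
m_N-m_r=2\sqrt g\log(N/r)+O(1)\qquad\text{for }\tfrac12\sqrt N\le r\le N .
\end{equation}

We use two consequences of the smoothness of $\partial V$. The first is the interior ball condition. The second holds because $\partial V$ is a finite union of Lipschitz graphs.
\begin{itemize}
\item[(V1)] There is $0<\rho\le\dist(V,W^c)$ such that, for $0<s\le\rho N$, each point of $NV$ lies in the closure of an open disc of radius $s$ contained in $NV$.
\item[(V2)] A disc of radius $s\ge1$ contains at most $Cs$ lattice points that are within distance $1$ of $N\partial V$.
\end{itemize}

\subsection{Known results}

\noindent\textbf{Tightness} \cite{BZ}, see also \cite[Lecture 8]{Biskup}. The variables $\max h^{Q_r(0)}-m_r$, $r\ge2$, are tight. By symmetry, so are the variables $\min h^{Q_r(0)}+m_r$.

\medskip
\noindent\textbf{Gibbs--Markov property} (see \cite[Lecture 3]{Biskup}). If $U\subset D$, then $h^D=h^U+\phi$. The \emph{binding field} $\phi$ is centered Gaussian, independent of $h^U$ and harmonic in $U$, and its covariance is $G_D-G_U$. The restrictions of $h^U$ to the connected components of $U$ are independent DGFFs.

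\medskip
\noindent\textbf{Gaussian correlation inequality} \cite{Royen,LM}. If $X$ is a centered Gaussian vector and $A_1,\dots,A_n$ are closed convex sets with $A_i=-A_i$, then $\bbP(X\in\bigcap_iA_i)\ge\prod_i\bbP(X\in A_i)$.

\medskip
\noindent\textbf{Random walk estimates} \cite[Proposition 4.4.2, Theorem 4.4.4, Proposition 4.6.2, Lemma 6.3.7]{LL}. The potential kernel $a$ is harmonic on $\bbZ^2\setminus\{0\}$, has $a(0)=0$, and for a constant $\kappa$ satisfies
\begin{align}
a(z)&=g\log|z|+\kappa+O(|z|^{-2}), && z\ne0,\label{e:a}\\
G_D(x,y)&=\mathsf E^x a(S_{\tau_D}-y)-a(x-y), && x,y\in D.\label{e:G}
\end{align}
Also, for large $n$ and all $y$,
\begin{equation}\label{e:hm}
\mathsf P^x\big(S_{\tau_{\cC_n(z)}}=y\big)\le C/n,\qquad x\in\cC_{n/4}(z).
\end{equation}

\subsection{Auxiliary lemmas}

\begin{lemma}\label{l:green}
\textup{(i)} If $x\in U\subset W_N$ and $\phi=h-h^U$ is the binding field, then
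\[
\var\phi(x)\le g\log\big(N/\dist(x,U^c)\big)+C .
\]
\textup{(ii)} If $x,y,y'\in V_N$ and $x\notin\{y,y'\}$, then
\[
|G(x,y)-G(x,y')|\le\frac{C\,|y-y'|}{\min(|x-y|,|x-y'|)} .
\]
\end{lemma}

The equilibrium measure $\mu$ is the restriction of $L\psi_N$ to $W_N$.

\begin{lemma}\label{l:eq}
The function $\mu$ is non-negative and supported on $V_N$, and
\begin{equation}\label{e:eq}
\sum_x\mu(x)=\sum_{x,y}\mu(x)\mu(y)G(x,y)=2\capN\in[c,C].
\end{equation}
Every disc of radius $s\ge1$ has $\mu$-mass at most $Cs/N$.
\end{lemma}

\section{Proof of the upper bound}\label{s:up}

We use three scales $r\ll\ell\ll R$, namely
\[
r:=\lfloor Nu^{-4}\rfloor\ge\tfrac12\sqrt N,\qquad \ell:=Nu^{-5/2},\qquad R:=Nu^{-5/4}.
\]
A \emph{tile} is a box $Q_{2r}(z)\subset V_N$ with $z\in5r\bbZ^2$. Let $U$ be the union of the tiles and write $h=h^U+\phi$. Distinct tiles are not adjacent, so $h^U$ consists of independent DGFFs on the tiles.

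\medskip
\noindent\textbf{Step 1: deep points are dense.}
By tightness, fix $C_0$ such that $\min h^{Q_r(z)}\le-m_r+C_0$ with probability at least $\frac12$. Call $y$ \emph{deep} if it lies in the central part $Q_r(z)$ of some tile $Q_{2r}(z)$ and
\[
h^U(y)\le-m_r+C_0 .
\]
Each tile contains a deep point with probability at least $\frac14$, independently of the others. To see this, write $h^{Q_{2r}(z)}=h^{Q_r(z)}+\phi'$. Given $h^{Q_r(z)}$, the value of $\phi'$ at the minimizer of $h^{Q_r(z)}$ in $Q_r(z)$ is a centered Gaussian, so it is non-positive with probability at least $\frac12$.

Let $\cG$ be the event that every $x\in V_N$ has a deep point within distance $3\ell$. Choose at most $C(N/\ell)^2=Cu^5$ points of $V_N$ such that all of $V_N$ is within distance $\ell$ of them. By (V1), each chosen point lies in the closure of a disc of radius $\ell$ contained in $NV$. Such a disc contains at least $c(\ell/r)^2\ge cu^3$ tiles. If each of these discs contains a deep point, then $\cG$ occurs. Hence
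\begin{equation}\label{e:good}
\bbP(\cG^c)\le Cu^5(3/4)^{cu^3}.
\end{equation}

\medskip
\noindent\textbf{Step 2: reduction to one Gaussian variable.}
The event $\cG$ depends only on $h^U$. Condition on a realization of $h^U$ in $\cG$, which does not change the law of $\phi$. For $x\in V_N$ let $x^*$ be a nearest deep point, with ties broken by a fixed rule. The map $x\mapsto x^*$ is now deterministic, so
\[
X:=\sum_{x\in V_N}\mu(x)\,\phi(x^*)
\]
is a centered Gaussian variable. On $\Omega_{V_N}(u)$ we have, for every $x\in V_N$,
\[
\phi(x^*)=h(x^*)-h^U(x^*)\ge w:=u-m_N+m_r-C_0 .
\]
Thus $X\ge2\capN w$ on that event. By \eqref{e:mdiff}, $w=u-8\sqrt g\log u+O(1)$, and in particular $0<w\le u$.

\medskip
\noindent\textbf{Step 3: the variance.}
Let $x,y\in V_N$. If $|x-y|>R$, we use $G_U\ge0$ and then apply Lemma \ref{l:green}(ii) once in each variable:
\[
\cov\big(\phi(x^*),\phi(y^*)\big)\le G(x^*,y^*)\le G(x,y)+C\ell/R=G(x,y)+Cu^{-5/4}.
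\]
The pairs with $|x-y|\le R$ have total $\mu\otimes\mu$-mass at most $CR/N=Cu^{-5/4}$ by Lemma \ref{l:eq}. Deep points are at distance at least $r$ from $U^c$. So for these pairs, Lemma \ref{l:green}(i) and Cauchy--Schwarz bound the covariance by $C\log u$. Summing over all pairs and using \eqref{e:eq},
\[
\var X\le2\capN+Cu^{-5/4}\log u\le2\capN+C/u .
\]

\medskip
\noindent\textbf{Conclusion.}
On $\cG$, Markov's inequality for $e^{wX}$ gives
\[
\bbP\big(\Omega_{V_N}(u)\,\big|\,h^U\big)\le\exp\big(-2\capN w^2+\tfrac12w^2\var X\big)\le\exp\big(-\capN w^2+Cu\big).
\]
Since $\capN w^2\le Cu^2$, the bound \eqref{e:good} is smaller than this for large $u$. Adding the two bounds proves Proposition \ref{p:up}. \qed

\section{Proof of the lower bound}\label{s:low}

We first estimate the cost of confining $|h|$.

\begin{lemma}\label{l:ball}
There are constants $K_0,C_1,C$ such that for $K_0\le K\le\sqrt N$,
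\[
\bbP\Big(\max_{V_N}|h|\le m_N-2\sqrt g\log K+C_1\sqrt{\log K}\Big)\ge e^{-CK^2}.
\]
\end{lemma}

\begin{proof}
Let $r:=\lfloor N/K\rfloor$ and $z\in V_N$. If $K_0$ is large, then $Q_{8r}(z)\subset W_N$, and we may write $h=h^{Q_{8r}(z)}+\phi$. Let $\Gamma$ be the outer vertex boundary of $\cC_{6r}(z)$. It has at most $Cr$ points, all in $Q_{6r}(z)$. Since $\phi$ is harmonic in $\cC_{6r}(z)$ and $Q_r(z)\subset\cC_{3r/2}(z)$, the bound \eqref{e:hm} and Lemma \ref{l:green}(i) give
\[
\bbE\max_{Q_r(z)}|\phi|\le\frac Cr\sum_{y\in\Gamma}\bbE|\phi(y)|\le C\sqrt{\log K}.
\]
By tightness and $m_{8r}=m_r+O(1)$, we have $\max|h^{Q_{8r}(z)}|\le m_r+C$ with probability at least $\frac34$. Applying Markov's inequality to $\max_{Q_r(z)}|\phi|$, we obtain
\[
\bbP\Big(\max_{Q_r(z)}|h|\le m_r+C\sqrt{\log K}\Big)\ge\tfrac12 .
\]
This event is closed, convex and symmetric in $h$. Cover $V_N$ by at most $CK^2$ boxes $Q_r(z)$ with $z\in V_N$. By the Gaussian correlation inequality, the corresponding events hold simultaneously with probability at least $2^{-CK^2}$. The lemma now follows from \eqref{e:mdiff}.
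\end{proof}

\begin{proof}[Proof of Proposition \ref{p:low}]
Take $K:=\sqrt u$ and put
\[
w:=u-2\sqrt g\log K+C_1\sqrt{\log K},\qquad A:=\Big\{f:\max_{V_N}|f|\le m_N-u+w\Big\}.
\]
Lemma \ref{l:ball} says that $\bbP(h\in A)\ge e^{-Cu}$. Since $\psi_N=1$ on $V_N$, the event $\{h-w\psi_N\in A\}$ is contained in $\Omega_{V_N}(u)$. Changing variables in the density of $h$ and then using $A=-A$,
\begin{align*}
\bbP(h-w\psi_N\in A)
&=e^{-\capN w^2}\,\bbE\big[e^{-w\langle h,L\psi_N\rangle};\,h\in A\big]\\
&=e^{-\capN w^2}\,\bbE\big[\cosh\big(w\langle h,L\psi_N\rangle\big);\,h\in A\big]
\ge e^{-\capN w^2-Cu}.
\end{align*}
Finally, $w=u-\sqrt g\log u+O(\sqrt{\log u})$ and $\capN\le C$.
\end{proof}

\section{The conditioned field}\label{s:cond}

\begin{proof}[Proof of Corollary \ref{c:cond}]
We use the orthogonal decomposition of \cite{FLW}. The variable $Z:=\langle h,L\psi_N\rangle/(2\capN)$ has variance $1/(2\capN)$, and $\cov(h(x),Z)=\psi_N(x)\var Z$. So $\hat h:=h-Z\psi_N$ is independent of $Z$ and has the law of $h$ given $Z=0$. The probability to be estimated is therefore $q:=\bbP(\min_{V_N}\hat h\ge-m_N+v)$.

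For the upper bound, let $u:=e^{\sqrt{2\pi}\,v/20}\le N^{1/20}$, so that $v=10\sqrt g\log u$. Put $t:=u-v$. By independence,
\[
\bbP\big(\Omega_{V_N}(u)\big)\ge q\,\bbP(Z\ge t)\ge c\,q\,e^{-\capN(t+1)^2}.
\]
By Theorem \ref{t:main}, the left side is at most $\exp(-\capN(t+\sqrt g\log u)^2)$. Hence $q\le e^{-u}$ once $v_0$ is large.

For the lower bound, recall Anderson's inequality \cite{Anderson}: adding an independent vector to a centered Gaussian vector cannot increase the probability of a symmetric convex set. Thus
\[
q\ge\bbP\Big(\max_{V_N}|\hat h|\le m_N-v\Big)\ge\bbP\Big(\max_{V_N}|h|\le m_N-v\Big).
\]
Apply Lemma \ref{l:ball} with $K:=e^{v/\sqrt g}\le\sqrt N$. Then $K^2=e^{\sqrt{2\pi}\,v}$, and $2\sqrt g\log K-C_1\sqrt{\log K}\ge v$ once $v_0$ is large.
\end{proof}

\section{Proofs of auxiliary lemmas}\label{s:aux}

\begin{proof}[Proof of Lemma \ref{l:green}]
By \eqref{e:a} and \eqref{e:G}, we have $G(x,x)\le g\log N+C$ and $G_U(x,x)\ge g\log\dist(x,U^c)-C$. Subtracting gives (i).

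For (ii), note that \eqref{e:a} implies
\[
|a(z)-a(z')|\le\frac{C|z-z'|}{\min(|z|,|z'|)},\qquad z,z'\in\bbZ^2\setminus\{0\}.
\]
Apply this to both terms of \eqref{e:G} with $D=W_N$. The second term gives the stated bound. The first gives $C|y-y'|/N$, because the exit point is at distance at least $cN$ from $V_N$. This suffices since $|x-y|\le CN$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:eq}]
The value $\psi_N(y)$ is the probability that the walk from $y$ visits $V_N$ before leaving $W_N$. By harmonicity $\mu$ vanishes off $V_N$, while
\begin{equation}\label{e:mu}
\mu(x)=\tfrac14\sum_{y\sim x}\big(1-\psi_N(y)\big)\ge0,\qquad x\in V_N .
\end{equation}
Since $G$ inverts $L$ on $W_N$, we have $G\mu=\psi_N$. So both sums in \eqref{e:eq} equal $\langle\mu,\psi_N\rangle=2\capN$.

At least $cN$ horizontal lattice lines meet $V_N$, and along each of them $\psi_N$ drops from $1$ to $0$ within $CN$ steps. By Cauchy--Schwarz, each such line contributes at least $c/N$ to $\capN=\frac18\sum_{\{x,y\}:\,x\sim y}(\psi_N(x)-\psi_N(y))^2$. Hence $\capN\ge c$.

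We next show that $\mu(x)\le C/N$ for $x\in V_N$. Take the disc of radius $\rho N$ given by (V1) for $x$. Let $z$ be a lattice point nearest to its center, and put $n:=\rho N-1$. Then $\cC_n(z)\subset V_N$ and $\cC_{2n}(z)\subset W_N$. Any neighbor $y\notin V_N$ of $x$ satisfies $n\le|y-z|\le n+3$. Let $p$ be the probability that the walk from $y$ leaves $\cC_{2n}(z)$ before visiting $\cC_n(z)$, so that $1-\psi_N(y)\le p$. Optional stopping for $a(S_\cdot-z)$ and \eqref{e:a} give
\[
\log(n+3)\ge p\log(2n)+(1-p)\log(n-1)-O(n^{-2}).
\]
Thus $p\le C/N$, and \eqref{e:mu} yields $\mu(x)\le C/N$.

Finally, by \eqref{e:mu}, $\mu$ charges only points within distance $1$ of $N\partial V$. So (V2) shows that a disc of radius $s\ge1$ has mass at most $Cs/N$. Taking $s$ of order $N$ gives $\capN\le C$.
\end{proof}

\end{document}
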